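\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, stmaryrd}
\usepackage[noend]{algorithmic}
\usepackage[ruled]{algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\xu}{\underline{x}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\newcommand{\ic}{\operatorname{IC}}
\newcommand{\qf}{\operatorname{QF}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\alg}{\mathrm{alg}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
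\newtheorem*{excont}{Example \ref{ex.Run} (continued)}

\begin{document}

\title[Rational Parametrizations from Euler Derivations]{Rational Parametrizations of Quasi-Ordinary Polynomials\\-- A Proof by Euler Derivations --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck proved that a quasi-ordinary polynomial over a field of characteristic zero has a complete set of rational Puiseux parametrizations, and that such a set is computable. We give a short proof of both statements. The derivations $x_i\,\partial/\partial x_i$ act diagonally on the normalization, and their common eigenvectors are the monomials of the parametrizations. The Theorem of Jung-Abhyankar is not used and comes out as a corollary. The resulting algorithm is not recursive: it consists of linear algebra and one univariate factorization over the ground field.
\end{abstract}

\maketitle
\tableofcontents

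\section{Introduction}

A monic polynomial $f \in \E\ps{x_1,\dots,x_n}[z]$ is quasi-ordinary if its discriminant is a monomial times a unit. In characteristic zero its roots are fractionary power series over the algebraic closure of $\E$, by the Theorem of Jung-Abhyankar \cite{Jung, Abh}. The coefficients of these roots often generate a needlessly large field. A \emph{rational} parametrization rescales the variables so that the field and the exponent lattice are exactly those of the normalization. Duval \cite{Duval} introduced this notion for $n=1$. Beck \cite[Thm.~3.7, Cor.~4.15]{Beck} proved existence and computability for every $n$, and built his algorithm for the formal desingularization of surfaces on this theorem.

Beck's proof has two layers. The lower one is the Theorem of Jung-Abhyankar, which he cites. Its proofs go through ramification theory \cite{Abh, KV}, or through the topology of complex analytic coverings and a transfer to formal series, as in the work of Parusi\'nski and Rond \cite{PR} and the short proof of Belotto da Silva, Curmi and Rond \cite{BCR}. The upper layer is a recursive Newton polygon algorithm with a B\'ezout substitution in each step. It needs a termination argument, an induction bounding the extensions, another induction showing that no root is lost, and a count of degrees. Two special cases of the existence statement have structural proofs. Walsh \cite{Walsh} treats $n=1$ by the theory of complete valued fields. Over $\mathbb{C}$, Gonz\'alez P\'erez \cite{GP} shows that the normalization is toric, starting from the fractionary roots.

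We replace both layers by one argument. A monomial is the same thing as a common eigenvector of the Euler derivations $\theta_i = x_i\,\partial/\partial x_i$, and eigenvectors make sense in the normalization before any root is known. A calculation in a discrete valuation ring shows that the $\theta_i$ preserve the normalization and can be diagonalized on it. The eigenvalues form the lattice, the kernel is the coefficient field, and the expansion of $z$ into eigenvectors is the series. Since projections onto eigenspaces are given by Lagrange interpolation, the argument is also an algorithm.

The ingredients have a history. Lifting derivations to a normal covering is the idea of Zariski's proof of the purity of the branch locus \cite{Zar}, and our argument can be read as a logarithmic variant of it. Lemma~\ref{lem.Val} is an elementary form of the known fact that a covering branched along normal crossings carries a logarithmic connection whose residues have rational eigenvalues, compare \cite{Del} and \cite[\S 3]{EV}. The passage from diagonalizable derivations to gradings is classical as well, see Scheja and Wiebe \cite{SW}. What is new, to our knowledge, is that these ideas suffice to prove Beck's theorem from scratch, including its algorithmic part.

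Section~\ref{sec.Def} contains the definitions and the theorem. Existence is proved in Section~\ref{sec.Euler} and computability in Section~\ref{sec.Comp}. Section~\ref{sec.Concl} comments on the application to surfaces. The only outside results we use are the textbook facts stated in the appendix.

We use the following notation. The field $\E$ has characteristic zero. A \emph{lattice} is a subgroup $\Gamma \subset \Q^n$ containing $\Z^n$ with finite index. Vectors are compared componentwise, and $\lvert\lambda\rvert$ is the sum of the components of $\lambda$. The ring $\E\ps{\xu^\Gamma}$ consists of all formal sums $\sum c_\lambda \xu^\lambda$ over $\lambda \in \Gamma$, $\lambda \ge 0$. If $\E'$ is a field and $\sigma \in \hom(\Gamma,\E'^*)$, then $\sigma$ acts on $\E'\ps{\xu^\Gamma}$ by $\xu^\lambda \mapsto \sigma(\lambda)\xu^\lambda$, and on polynomials through their coefficients. For a domain $A$ we write $\qf(A)$ for its field of fractions and $\ic(A)$ for its integral closure in that field.

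\section{Rational Parametrizations}\label{sec.Def}

We fix a lattice $\Gamma_0$ and set
\[ P := \E\ps{x_1,\dots,x_n}, \qquad R := \E\ps{\xu^{\Gamma_0}}, \qquad K := \qf(R). \]
The ring $R$ is normal and finite over $P$, see Lemma~\ref{lem.Base}. The main case is $R=P$.

\begin{dfn}[Quasi-Ordinary Polynomials]
A monic polynomial $f \in R[z]$ is \emph{quasi-ordinary} if $\disc_z(f)$ is the product of a monomial $\xu^e \in R$ and a unit.
\end{dfn}

\begin{dfn}[Rational Parametrizations]
Let $g \in R[z]$ be a monic irreducible factor of $f$. Let $\E' \supseteq \E$ be a field, $\Gamma \supseteq \Gamma_0$ a lattice, $\sigma \in \hom(\Gamma_0,\E'^*)$ and $\alpha \in \E'\ps{\xu^\Gamma}$. The pair $(\sigma,\alpha)$ is a \emph{rational parametrization} belonging to $g$ if there is an isomorphism
\[ \psi: \ic(R[z]/\langle g\rangle) \to \E'\ps{\xu^\Gamma} \quad\text{with}\quad \psi\vert_R = \sigma \text{ and } \psi(z) = \alpha. \]
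In particular $\sigma(f)(\alpha)=0$. A \emph{complete set} consists of one rational parametrization for each such $g$.
\end{dfn}

In statements about computation we assume that arithmetic, equality and univariate factorization are effective over $\E$. Factorization is used in \cite{Beck} too, and polynomials $f \in \E[z]$ show that it cannot be avoided. A series is \emph{given}, or \emph{computed}, if we have a procedure that expands it to any requested order.

\begin{thm}[Beck]\label{thm.Main}
Let $f \in R[z]$ be quasi-ordinary.
\begin{enumerate}
\item There is a complete set of rational parametrizations of $f$. The one belonging to $g$ satisfies $\deg_z(g) = [\E':\E]\,\#(\Gamma/\Gamma_0)$.
\item If $\Gamma_0 = \Z^n$ and $e_{m+1} = \dots = e_n = 0$, then each $\Gamma$ is of the form $\Gamma' \times \Z^{n-m}$ with a lattice $\Gamma' \subset \Q^m$.
\item The set can be computed from $f$.
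\item If the coefficients of $f$ are algebraic over $\E(x_1,\dots,x_n)$, then all this remains true when every power series ring is replaced by its subring of algebraic series.
\end{enumerate}
\end{thm}

This covers both \cite[Thm.~3.7]{Beck} and the refinement in \cite[Cor.~4.15]{Beck}. The latter allows any full lattice $\Gamma_0 \subset \Q^n$, but such a lattice contains $\Z^n$ once all exponents are divided by a suitable integer.

\begin{ex}\label{ex.Run}
We borrow $f = (z^2+x_2)^3 + x_1^2x_2^3z^3 \in \Q\ps{x_1,x_2}[z]$ from \cite[Sec.~4.3]{Beck}. It is quasi-ordinary with $e = (8,21)$.
\end{ex}

\section{The Method of Euler Derivations}\label{sec.Euler}

In this section we prove parts (1) and (2). We fix a monic irreducible factor $g$ of $f$ and set
\[ A := R[z]/\langle g\rangle, \quad L := K[z]/\langle g\rangle, \quad B := \ic(A), \quad C := A[(x_1\cdots x_n)^{-1}]. \]
By Lemma~\ref{lem.Disc}, $L$ is a field and $B$ is finite over $P$. As $\disc_z(g)$ divides $\disc_z(f)$, the same lemma gives
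\begin{equation}\label{eqn.Cond}
\xu^e B \subseteq A \qquad\text{and}\qquad \xu^e \in g'(z)A.
\end{equation}
This is our only use of the hypothesis on $f$. It implies that $B \subseteq C$ and that $g'(z)$ is a unit of $C$.

Define commuting derivations $\theta_1,\dots,\theta_n$ of $R$ termwise by $\theta_i \xu^\mu = \mu_i \xu^\mu$. They extend uniquely to the separable extension $L$ of $K$, and by uniqueness the extensions commute. If $\theta_i g$ denotes the coefficientwise derivative, then
\begin{equation}\label{eqn.Theta}
\theta_i z = -(\theta_i g)(z)/g'(z),
\end{equation}
so $\theta_i C \subseteq C$. The elements of \emph{weight} $\lambda \in \Q^n$ form the $\E$-vector space
\[ C_\lambda := \{c \in C \mid \theta_i c = \lambda_i c \text{ for } 1 \le i \le n\}, \]
and $C_\lambda C_\mu \subseteq C_{\lambda+\mu}$.

\subsection{Valuations along the Coordinate Hyperplanes}

Each $x_i$ lies in at least one height one prime $\qq$ of $B$. Then $B_\qq$ is a discrete valuation ring and $\qq \cap P = x_iP$, see Lemma~\ref{lem.Normal}. We normalize its valuation by $v(x_i)=1$ and call $v$ a \emph{valuation above $x_i$}. Note that $v(x_j)=0$ for $j \ne i$. The localization of $B$ at a height one prime containing no $x_i$ contains $C$. Since $B$ is normal, it follows that
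\begin{equation}\label{eqn.Normal}
B = \{c \in C \mid v(c) \ge 0 \text{ for all valuations } v \text{ above } x_1,\dots,x_n\}.
\end{equation}

Let $t$ be a uniformizer for $v$ and $v(t) = 1/r$. Since $v$ takes integer values on $\qf(P)$, the powers $1,t,\dots,t^{r-1}$ are linearly independent over that field. Hence $r \le \delta := \deg_z(f)\,\#(\Gamma_0/\Z^n)$, and the values of $v$ on $B \setminus \{0\}$ lie in
\[ W := \{w \in \Q_{\ge 0} \mid w \text{ has denominator at most } \delta\}. \]
For an integer $k \ge 1$ let $W_k$ be the finite set $W \cap [0,k)$.

The next lemma says that $\theta_i$ acts on leading terms as it would on Puiseux series.

\begin{lem}[Logarithmic Derivatives]\label{lem.Val}
Let $v$ be a valuation above $x_i$ with ring $(\OO,\mm)$. Then $\theta_j \OO \subseteq \OO$ for all $j$, and
\[ \theta_i b / b \in v(b) + \mm \qquad \text{for all } b \in L^*. \]
\end{lem}
\begin{proof}
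Write $x_i = ut^r$ with a unit $u$ and a uniformizer $t$. We first show:
\begin{quote}
$(*)$ A derivation $D: \OO \to \OO$ with $DP \subseteq \mm$ and $Dx_i \in x_i\OO$ satisfies $D\OO \subseteq \mm$.
\end{quote}
Indeed, $r\,Dt/t = Dx_i/x_i - Du/u \in \OO$. So $D\mm \subseteq \mm$ and $D$ induces a derivation of the field $\OO/\mm$. This field has characteristic zero and is algebraic over the image of $P$, where the induced derivation vanishes. Hence it vanishes everywhere.

Since $B$ is a finite $P$-module and $\theta_jP \subseteq P$, we have $t^s\theta_j B \subseteq \OO$ for large $s$, and then $t^s\theta_j\OO \subseteq \OO$ by the quotient rule. Take the least $s \ge 0$ with the latter property. If $s>0$, then $(*)$ applies to $D = t^s\theta_j$ and shows that $s-1$ has the property too. So $s=0$, which is the first claim.

Now $(*)$ applies to $D = \theta_i$, because $\theta_iP \subseteq x_iP$. For the unit $c := b^r/x_i^{rv(b)}$ we get $r\,(\theta_i b/b - v(b)) = \theta_i c/c \in \mm$.
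\end{proof}

A rational number in $\mm$ is zero. So the lemma implies
\begin{equation}\label{eqn.Weight}
v(c) = \lambda_i \qquad \text{for } 0 \ne c \in C_\lambda \text{ and } v \text{ above } x_i.
\end{equation}
For $\lambda \ge 0$ we conclude from \eqref{eqn.Normal} that $C_\lambda \subseteq B$, and hence that $C_\lambda = 0$ unless $\lambda \in W^n$.

\subsection{Expansion into Eigenvectors}

Let $I_k := x_1^kB + \dots + x_n^kB$. As $B$ is finite over $P$, each $B/I_k$ has finite dimension over $\E$ and $B = \varprojlim B/I_k$. Convergence in $B$ refers to these ideals.

\begin{lem}[Weight Decomposition]\label{lem.Decomp}
Every sum $\sum_{\lambda \ge 0} b_\lambda$ with $b_\lambda \in C_\lambda$ converges in $B$, and every $b \in B$ is such a sum in exactly one way. For $\lambda \in W_k^n$ we have $b_\lambda = 0$ whenever $b \in I_k$, and in general
\begin{equation}\label{eqn.Lagrange}
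b_\lambda \equiv \Bigg(\prod_{i=1}^n\ \prod_{w \in W_k \setminus \{\lambda_i\}} \frac{\theta_i - w}{\lambda_i - w}\Bigg)\, b \pmod{I_k}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eqn.Normal} and Lemma~\ref{lem.Val} the $\theta_i$ preserve $B$, and hence $I_k$. For $v$ above $x_i$ and $w \in W$ the same lemma shows that
\[ v(b) \ge w \quad\Longrightarrow\quad v((\theta_i-w)b) > w. \]
Apply the operators $\theta_i - w$ with $w \in W_k$ to some $b \in B$ in increasing order of $w$. Each step raises the lower bound for $v$ to the next element of $W$. So the result has value at least $k$ for every $v$ above $x_i$, and \eqref{eqn.Normal} yields
\[ \prod_{w \in W_k} (\theta_i - w)\, B \subseteq x_i^k B. \]

Thus the $\theta_i$ are commuting operators on $B/I_k$ which are annihilated by a polynomial with simple rational roots. Therefore $B/I_k$ is the direct sum of their common eigenspaces, with weights in $W_k^n$, and the operators in \eqref{eqn.Lagrange} are the projections. The maps $B/I_{k+1} \to B/I_k$ respect these decompositions, and the inverse limit of the eigenspaces of weight $\lambda$ is $B \cap C_\lambda = C_\lambda$. So $B = \prod_{\lambda \in W^n} C_\lambda$, which is the first assertion. Finally, the expansion $x_i^kb = \sum_\nu x_i^k b_\nu$ involves no weight in $W_k^n$.
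\end{proof}

\subsection{Reading off the Parametrization}\label{sec.Read}

\begin{proof}[Proof of Theorem~\ref{thm.Main}\,(1)]
Set
\[ \E' := C_0, \qquad \Gamma := \{\lambda \in \Q^n \mid C_\lambda \neq 0\}. \]
By Lemma~\ref{lem.Decomp} the domain $\E'$ embeds into $B/I_1$, so it is a finite field extension of $\E$. By \eqref{eqn.Weight} we have $\Gamma_0 \subseteq \Gamma \subseteq \frac1N\Z^n$ with $N := \delta!$. If $0 \ne c \in C_\lambda$, then $c^N\xu^{-N\lambda} \in \E'^*$, so $c$ is a unit of $C$. Hence $\Gamma$ is a lattice, and $C_\lambda$ has dimension one over $\E'$ for each $\lambda \in \Gamma$.

Choose a basis $\lambda^{(1)},\dots,\lambda^{(n)}$ of $\Gamma$ and non-zero elements $y_i \in C_{\lambda^{(i)}}$. For $\lambda = \sum a_i\lambda^{(i)} \in \Gamma$ write $y^\lambda := \prod y_i^{a_i}$. Then $y^\lambda y^\mu = y^{\lambda+\mu}$ and $C_\lambda = \E' y^\lambda$. Now Lemma~\ref{lem.Decomp} says precisely that
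\[ \psi: B \to \E'\ps{\xu^\Gamma}, \qquad \sum c_\lambda y^\lambda \mapsto \sum c_\lambda \xu^\lambda \]
is a well-defined isomorphism of rings. We have $\psi\vert_R = \sigma$ and $\psi(z) = \alpha$ for
\begin{equation}\label{eqn.Param}
\sigma(\mu) := \frac{\xu^\mu}{y^\mu} \in \E'^* \quad (\mu \in \Gamma_0), \qquad \alpha := \sum_{0 \le \lambda \in \Gamma} \frac{z_\lambda}{y^\lambda}\,\xu^\lambda.
\end{equation}

Let $c$ run through an $\E$-basis of $\E'$ and $\lambda$ through representatives of $\Gamma/\Gamma_0$. Sorting expansions by cosets shows that the products $cy^\lambda$ are a basis of $C$ over $R[(x_1\cdots x_n)^{-1}]$. This module has rank $\deg_z(g)$, which gives the degree formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Main}\,(2)]
Let $i>m$. By \eqref{eqn.Cond} the ring $C' := A[(x_1\cdots x_m)^{-1}]$ contains $B$ and $1/g'(z)$. By \eqref{eqn.Theta} it is therefore preserved by $\partial_i := x_i^{-1}\theta_i$. For $0 \le \lambda \in \Gamma$ and all $k$ we get
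\[ \partial_i^k y^\lambda = \lambda_i(\lambda_i-1)\cdots(\lambda_i-k+1)\,x_i^{-k}y^\lambda \in C'. \]
A valuation above $x_i$ is non-negative on $C'$ and has the value $\lambda_i-k$ on $x_i^{-k}y^\lambda$. So the numerical factor vanishes for $k>\lambda_i$, and $\lambda_i \in \Z$. As $\Gamma$ contains $\Z^n$, it is generated by its non-negative elements. Hence $\Z^n \subseteq \Gamma \subseteq \Q^m \times \Z^{n-m}$, and the claim follows.
\end{proof}

\begin{cor}[Theorem of Jung-Abhyankar]
The factor $g$ has $\deg_z(g)$ distinct roots in $\overline{\E}\ps{\xu^\Gamma}$.
\end{cor}
\begin{proof}
Choose an $\E$-embedding $\iota: \E' \to \overline{\E}$ and an extension $\tau \in \hom(\Gamma,\overline{\E}^*)$ of $\mu \mapsto \iota(\sigma(\mu))^{-1}$. By the degree formula there are $\deg_z(g)$ choices. They give distinct $R$-embeddings $\tau\iota\psi$ of $B$, and an embedding is determined by the image of $z$.
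\end{proof}

\begin{excont}
Let $g$ be any irreducible factor of $f$. The element $a := (z^2+x_2)/(x_2z) \in C$ satisfies $a^3 = -x_1^2$, and $(z - \tfrac12 ax_2)^2 = -x_2(1-\tfrac14a^2x_2)$. Put
\[ y_1 := x_1/a, \qquad y_2 := (z - \tfrac12 ax_2)(1-\tfrac14a^2x_2)^{-1/2}. \]
Then $y_1^3 = -x_1$ and $y_2^2 = -x_2$, so these elements have weights $(\tfrac13,0)$ and $(0,\tfrac12)$. The degree formula forces $g=f$, $\E'=\Q$ and $\Gamma = \tfrac13\Z\times\tfrac12\Z$. Since $a = -y_1^2$, formula \eqref{eqn.Param} gives $\sigma: x_1 \mapsto -x_1$, $x_2 \mapsto -x_2$ and
\[ \alpha = \tfrac12 x_1^{2/3}x_2 + x_2^{1/2}\big(1+\tfrac14x_1^{4/3}x_2\big)^{1/2}. \]
\end{excont}

\section{Computing with Eigenvectors}\label{sec.Comp}

An algorithm does not know the factors of $f$ in advance. So from now on we let $A := R[z]/\langle f\rangle$ and $C := A[(x_1\cdots x_n)^{-1}]$, and $B$ is the integral closure of $R$ in $K[z]/\langle f\rangle$. Formulas \eqref{eqn.Cond} and \eqref{eqn.Theta} hold with $f$ in place of $g$, by Lemma~\ref{lem.Disc}. By the Chinese Remainder Theorem, $B$ and $C = B[(x_1\cdots x_n)^{-1}]$ are the products of the corresponding rings of Section~\ref{sec.Euler}, and the $\theta_i$ act componentwise. Hence Lemma~\ref{lem.Decomp} holds verbatim, and $C_0$ is the product of the fields $\E'$, one for each irreducible factor of $f$.

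\subsection{Linear Algebra in the Weight Spaces}

Let $d := \deg_z(f)$. An element of $C$ is \emph{given} if it is written as $\xu^{-\nu}\sum_{j<d} r_jz^j$ with given series $r_j \in R$. We find $e$ by expanding $\disc_z(f)$ until its first term appears. Then we can compute the inverse of the discriminant, and with it $1/f'(z)$. So the ring operations and, by \eqref{eqn.Theta}, the $\theta_i$ are effective on $C$.

For $b \in B$ we may take $\nu = e$ by \eqref{eqn.Cond}, and we call the resulting $r_j$ the \emph{coordinates} of $b$. Their \emph{$k$-truncations} consist of the finitely many terms with exponents in $[0,k)^n$. They represent the classes of the $r_j$ modulo $\langle x_1^k,\dots,x_n^k\rangle \subset R$.

\begin{lem}[Effectivity of the Decomposition]\label{lem.Eff}
Let $\lambda \in \Q^n$. We can compute
\begin{enumerate}
\item the component $b_\lambda$ of a given $b \in B$, if $\lambda \ge 0$,
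\item all $\E$-linear relations among finitely many given elements of $C_\lambda$, and
\item an $\E$-basis of $C_\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\lambda \notin W^n$, then $b_\lambda=0$. Otherwise \eqref{eqn.Lagrange} determines $b_\lambda$ modulo $I_k$ for every $k > \max_i \lambda_i$. The coordinates of an element of $I_k$ lie in $\langle x_1^k,\dots,x_n^k\rangle$, so we obtain the $k$-truncations of the coordinates of $b_\lambda$.

For the other two parts we multiply by a monomial and assume $\lambda \ge 0$, so that $C_\lambda \subseteq B$. Let $c \in C_\lambda$ have coordinates $r_j = \sum_\mu r_{j,\mu}\xu^\mu$ and fix $k > \max_i(\lambda_i+e_i)$. By Lemma~\ref{lem.Decomp}, elements of $I_k$ have no component of weight $\lambda+e$. Taking this component in $\xu^ec = \sum_j r_jz^j$ therefore gives the finite sum
\[ c = \sum_{j<d}\ \sum_{\substack{\mu \in \Gamma_0\\ 0 \le \mu \le \lambda+e}} r_{j,\mu}\ \xu^{\mu-e}\,(z^j)_{\lambda+e-\mu}. \]

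(2) The formula shows that $c=0$ if the finitely many $r_{j,\mu}$ occurring in it vanish. So these coefficients define a computable, injective linear map from $C_\lambda$ to some $\E^l$.

(3) The elements $\xu^{\mu-e}(z^j)_{\lambda+e-\mu}$ lie in $C_\lambda$, and the formula shows that they span it. We compute them by (1) and select a basis by (2).
\end{proof}

\subsection{The Algorithm}

It remains to carry out the construction of Section~\ref{sec.Read}.

\begin{algorithm}[H]
\caption{$\texttt{EulerParam}(f : R[z])$}\label{alg.Param}
\begin{algorithmic}[1]
\REQUIRE $f$ is quasi-ordinary.
\ENSURE One rational parametrization for each irreducible factor of $f$.
\STATE Find $c$ with $C_0 = \E[c]$ and factor its minimal polynomial over $\E$;
\FOR{each primitive idempotent $\varepsilon$ of $C_0$}
\STATE $\E' := \varepsilon C_0$; \quad $\Gamma := \Z^n + \{\lambda \in W_1^n \mid \varepsilon C_\lambda \ne 0\}$;
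\STATE Choose a basis $\lambda^{(1)},\dots,\lambda^{(n)}$ of $\Gamma$ and non-zero $y_i \in \varepsilon C_{\lambda^{(i)}}$;
\STATE \textbf{output} $\sigma: \mu \mapsto \varepsilon\xu^\mu/y^\mu$ and $\alpha := \sum_{0 \le \lambda \in \Gamma} (\varepsilon z_\lambda/y^\lambda)\,\xu^\lambda$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm.Main}\,(3)]
Lemma~\ref{lem.Eff} provides a basis $c_1,\dots,c_l$ of $C_0$ and its multiplication table. For line 1 we try $c = \sum_j s^jc_j$ with $s = 1,2,\dots$ until the minimal polynomial of $c$ has degree $l$. All but finitely many $s$ succeed, because the $l$ distinct $\E$-algebra homomorphisms $C_0 \to \overline{\E}$ send $c$ to distinct polynomials in $s$. The factorization and the Chinese Remainder Theorem yield the idempotents of line 2.

The rings $\varepsilon C$ are those of Section~\ref{sec.Euler}, one for each irreducible factor of $f$. Every class in $\Gamma/\Z^n$ has a representative in $[0,1)^n$, which then lies in $W_1^n$. So line 3 produces the right field and lattice, and line 5 is \eqref{eqn.Param}. A basis of $\Gamma$ is obtained from a Hermite normal form. The zero tests, the choice of the $y_i$ and all divisions are linear problems in weight spaces, which Lemma~\ref{lem.Eff} solves. Thus we can compute $\sigma$ on a basis of $\Gamma_0$, and $\alpha$ to any order.
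\end{proof}

\subsection{Algebraic Power Series}

\begin{proof}[Proof of Theorem~\ref{thm.Main}\,(4)]
Let $R^{\alg} \subseteq R$ be the subring of series that are algebraic over $\E(x_1,\dots,x_n)$, and let $f \in R^{\alg}[z]$. The roots of $f$ are algebraic. So its monic factors over $R$ lie in $R^{\alg}[z]$, and the irreducible factors over the two rings are the same. Let $g$ be one of them.

We claim that $\ic(R^{\alg}[z]/\langle g\rangle)$ is the set of algebraic elements of $\ic(R[z]/\langle g\rangle)$. One inclusion is clear. Conversely, if $b$ is such an element, then the traces $\tr(bz^j)$ and the coefficients of the characteristic polynomial of $b$ over $K$ lie in $R$ and are algebraic. So $b$ is integral over $R^{\alg}$, and Cramer's rule for the trace form shows that it lies in $\qf(R^{\alg})[z]/\langle g\rangle$.

The isomorphism $\psi$ fixes $\E'$ and multiplies each $x_i$ by a constant. Hence it restricts to an isomorphism between the subrings of algebraic elements.
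\end{proof}

\begin{rem}[Finite Representation]\label{rem.Finite}
Beck stores $\alpha$ as an initial segment $\alpha_0$ together with a defining polynomial. We can take $h := \sigma(f)$ and let $\alpha_0$ consist of the terms of total degree at most $\lvert e\rvert$. To see this, write $h(z+\alpha_0) = \sum \gamma_jz^j$ and let $\ord$ refer to the total degree. Since $h'(\alpha)$ divides $\disc_z(h)$, it has order at most $\lvert e\rvert$, and so does $\gamma_1 = h'(\alpha_0)$. If $\beta := \alpha-\alpha_0$ is not zero, then $\ord(\beta)>\lvert e\rvert$ and hence $\ord(\gamma_j\beta^j) > \ord(\gamma_1\beta)$ for all $j \ge 2$. So the edge equation for $\beta$ is linear, as required by \cite[Cond.~4.3]{Beck}.
\end{rem}

\section{Conclusion}\label{sec.Concl}

Rational parametrizations are expansions into eigenvectors of the Euler derivations. Their existence rests on Lemmas~\ref{lem.Val} and~\ref{lem.Decomp}, and their computation on Lemma~\ref{lem.Eff}. The algorithm never tests an arbitrary series for zero, and it constructs no field extensions other than those it returns.

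Beck's formal desingularization of a surface in $\mathbb{P}^3_\E$ needs rational parametrizations above the components of the discriminant curve ($n=1$) and above its normal crossings ($n=2$). By Theorem~\ref{thm.Main} and Remark~\ref{rem.Finite}, Algorithm~\ref{alg.Param} can replace his procedure \texttt{Param} in both places. The geometric steps of his method, namely the resolution of plane curves and of toric surfaces, stay as they are.

We have not implemented Algorithm~\ref{alg.Param} and make no claim about its speed. The set $W$ is a crude bound for the weights that really occur. It is an open question whether the method can compete with Newton polygons in practice once this bound is refined.

\appendix
\section{Some Commutative Algebra}

\begin{lem}[The Base Ring]\label{lem.Base}
The ring $R$ is a normal domain and a free $P$-module of rank $\#(\Gamma_0/\Z^n)$. Every finite $P$-module $M$ equals $\varprojlim M/\langle x_1^k,\dots,x_n^k\rangle M$.
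\end{lem}
\begin{proof}
The monomials with exponents in $\Gamma_0 \cap [0,1)^n$ are a basis. For suitable $N$ the normal ring $S := \E\ps{x_1^{1/N},\dots,x_n^{1/N}}$ contains $R$, and dropping all terms with exponents outside $\Gamma_0$ is an $R$-linear retraction $\rho: S \to R$. If $a,b \in R$ and $s = a/b$ is integral over $R$, then $s \in S$ and $a = \rho(bs) = b\rho(s)$. So $s = \rho(s) \in R$. The last statement is the completeness of finite modules over a complete Noetherian local ring \cite[Thm.~8.7]{Mat}.
\end{proof}

\begin{lem}[Discriminants]\label{lem.Disc}
Let $h \in R[z]$ be monic with discriminant $\Delta \ne 0$. Let $A := R[z]/\langle h\rangle$ and let $B$ be the integral closure of $R$ in $K[z]/\langle h\rangle$. Then the monic factors of $h$ in $K[z]$ lie in $R[z]$, and so do the characteristic polynomials of elements of $B$. Moreover $\Delta \in h'(z)A$ and $\Delta B \subseteq A$. In particular $B$ is finite over $R$.
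\end{lem}
\begin{proof}
The coefficients of these polynomials lie in $K$ and are integral over $R$. The element $h'(z)$ divides its norm $\pm\Delta$. If $b = \sum a_jz^j \in B$ with $a_j \in K$, then $\sum_j a_j\tr(z^{j+l}) = \tr(bz^l) \in R$ for $0 \le l < \deg_z(h)$. This linear system has determinant $\Delta$, so $\Delta a_j \in R$.
\end{proof}

\begin{lem}[Primes of Height One]\label{lem.Normal}
Let $B \supseteq P$ be a normal domain which is finite over $P$. Its localizations at primes of height one are discrete valuation rings, and $B$ is their intersection. Each $x_i$ lies in such a prime $\qq$, and then $\qq \cap P = x_iP$.
\end{lem}
\begin{proof}
For the first statement see \cite[Thms.~11.2 and 11.5]{Mat}. The non-unit $x_i$ lies in a prime of height one by the principal ideal theorem \cite[Thm.~13.5]{Mat}. By going down \cite[Thm.~9.4]{Mat}, $\qq \cap P$ has height at most one.
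\end{proof}

\end{document}
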